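# Probing a degenerate-scalar scenario down to equal pole masses

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the degenerate-scalar scenario in the complex singlet extension of the standard model (SM), keeping the Higgs width $\Gamma$. The dark-matter–nucleon cross section is proportional to $\sin^22\alpha\,(\Delta m^2+\Gamma^2/4)$, where $\Delta m$ is the difference of the pole masses and $\Gamma\cos^2\alpha$, $\Gamma\sin^2\alpha$ are the two widths. A mixed pair therefore does not decouple at $\Delta m=0$. In addition, we prove a bound on the $s$-channel cross section at a muon collider which includes beam spread and initial-state radiation and is independent of $\Delta m$. For a beam resolution of 0.003% and statistical errors only, a maximally mixed pair can be distinguished from the SM Higgs boson at $5\sigma$ with 2 fb$^{-1}$ on the peak for every $\Delta m$, including zero. In terms of the tree-level mass difference the reach is 1.9 MeV, and 1.2 MeV with 20 fb$^{-1}$, compared with 0.2 GeV at the International Linear Collider.

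## 1 Introduction

The abundance of dark matter (DM) is known to about one percent [1], but direct detection experiments strongly constrain its elastic scattering off nuclei [2]. This favors models in which the scattering is suppressed while the annihilation is not. In the complex singlet extension of the standard model (CxSM) [3], the DM is a pseudoscalar and the scattering is mediated by two CP-even scalars. The two amplitudes cancel at zero momentum transfer if the DM is a pseudo Nambu–Goldstone boson [4].

Abe, Cho and Mawatari [5] included a term linear in the singlet, which removes the domain-wall problem, and found that the cancellation survives when the two scalars are degenerate. The suppression was later traced to a small portal coupling [6], and loop effects were studied in refs. [7, 8]. The Higgs signal strengths in this scenario are those of the SM, so a collider has to detect the second state in the line shape. Ref. [5] showed that the recoil mass at the International Linear Collider (ILC) reveals a maximally mixed pair split by 0.2 GeV at $5\sigma$ with 2 ab$^{-1}$.

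A muon collider running on the resonance has a much finer energy resolution, and its use for separating Higgs bosons is an old idea [9, 10]. For the heavy supersymmetric pair, a scan was estimated to work down to one third of the sum of the widths [11]. For a pair at 125 GeV, the Snowmass study [12] included the interference, found that a shape fit is needed at a splitting of about 10 MeV, and argued that the reach is at the level of the total widths. All these estimates leave a minimal mass difference below which the pair is not seen.

In this paper, we show that there is no such minimum for the pole masses in the degenerate-scalar scenario. We prove that the mixing lowers the observable peak cross section by at least a fixed function of the ratio of the two widths, whatever the mass difference. The description of overlapping resonances by a non-Hermitian mass matrix is standard [13, 14], as is the occurrence of double poles [15]. Sakurai and Yin [16] applied it to a singlet with a large invisible width, whereas our singlet has no decay channel of its own. The new result is the uniform bound in eq. (15) and the reach which follows from it. All numbers are obtained analytically or taken from the cited literature.

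In Sec. 2 we set up the model in terms of its poles. Sec. 3 gives the DM–nucleon cross section in these variables. In Sec. 4 we prove the bound and derive the sensitivity of a muon collider. Sec. 5 is a summary.

## 2 Pseudoscalar dark-matter model

We use the potential of refs. [3, 5], with real coefficients,

$$
V=\frac{m^2}{2}|H|^2+\frac{\lambda}{4}|H|^4+\frac{\delta_2}{2}|H|^2|S|^2+\frac{b_2}{2}|S|^2+\frac{d_2}{4}|S|^4+\Big(a_1S+\frac{b_1}{4}S^2+{\rm c.c.}\Big). \tag{1}
$$

We write $H=(0,v+h)^T/\sqrt2$ and $S=(v_S+s+i\chi)/\sqrt2$, where $\chi$ is the DM. The mass matrix of $(h,s)$ is

$$
M^2=\begin{pmatrix}m_h^2&\delta_2vv_S/2\\ \delta_2vv_S/2&\Lambda^2\end{pmatrix},\qquad
m_h^2=\frac{\lambda}{2}v^2,\qquad \Lambda^2=\frac{d_2}{2}v_S^2-\frac{\sqrt2a_1}{v_S}. \tag{2}
$$

We denote its mass difference and mixing angle by $\Delta m_0$ and $\alpha_0$. These are the parameters used in ref. [5].

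We take $\Delta m_0\ll m_h\simeq125$ GeV and $v_S$ of the order of $v$, so that $|\delta_2|\ll1$. We also assume that $m_\chi$ exceeds half of both scalar masses, as in the viable region of ref. [5]. The singlet then decays only by mixing with $h$, and the absorptive part of the self-energy lies in the $hh$ entry. Its other entries are suppressed by $\delta_2$ and by an additional loop. Up to relative corrections of order $\Gamma/m_h$ and $\Delta m_0/m_h$, the propagator near the resonance is $[2m_h(\sqrt{p^2}-\mathcal H)]^{-1}$, with

$$
\mathcal H=\begin{pmatrix}m_h-i\gamma&g\\ g&m_h+\epsilon\end{pmatrix},\qquad
\gamma=\frac{\Gamma}{2},\quad g=\frac{\delta_2vv_S}{4m_h},\quad \epsilon=\frac{\Lambda^2-m_h^2}{2m_h}. \tag{3}
$$

Here $\Gamma=4.1$ MeV is the SM width. The tree-level parameters satisfy $\Delta m_0^2=\epsilon^2+4g^2$ and $\Delta m_0^2\sin^22\alpha_0=4g^2$.

The physical masses and widths are given by the eigenvalues $z_j=m_j-i\Gamma_j/2$ of $\mathcal H$. The widths are non-negative, and the trace gives $\Gamma_1+\Gamma_2=\Gamma$. We can therefore define

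$$
\Delta m=m_2-m_1,\qquad \Gamma_1=\Gamma\cos^2\alpha,\qquad \Gamma_2=\Gamma\sin^2\alpha,\qquad k=\cos2\alpha . \tag{4}
$$

We call the pair maximally mixed if $\Gamma_1=\Gamma_2$, i.e. $\alpha=\pi/4$. The eigenvalues obey

$$
(z_2-z_1)^2=(\Delta m+ik\gamma)^2=(\epsilon+i\gamma)^2+4g^2 .
$$

The imaginary and real parts of this equation give

$$
\epsilon=k\,\Delta m,\qquad 4g^2=\sin^22\alpha\,\Big(\Delta m^2+\frac{\Gamma^2}{4}\Big). \tag{5}
$$

It follows that $\Delta m_0^2=\Delta m^2+\gamma^2\sin^22\alpha$, and hence

$$
\sin^22\alpha\ \ge\ \sin^22\alpha_0\,\frac{\Delta m_0^2}{\Delta m_0^2+\gamma^2}. \tag{6}
$$

The two sets of parameters agree for $\Delta m_0\gg\Gamma$. For the benchmark $\alpha_0=\pi/4$ of ref. [5] we have $\epsilon=0$, so that either $k=0$ or $\Delta m=0$. Then

$$
\sin^22\alpha=\min\Big(1,\ \frac{4\Delta m_0^2}{\Gamma^2}\Big)\qquad(\alpha_0=\pi/4). \tag{7}
$$

The pole masses coincide in the whole range $\Delta m_0\le\Gamma/2$. At its upper end the two poles merge into a double pole.

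## 3 Suppression of dark-matter–nucleon scattering

The $h\chi\chi$ and $s\chi\chi$ vertices are $\delta_2v/2$ and $d_2v_S/2$, and only $h$ couples to quarks. At zero momentum transfer the tree-level amplitude for $\chi q\to\chi q$ is, up to a sign,

$$
\frac{m_q}{v}\Big[\frac{\delta_2v}{2}(M^{-2})_{hh}+\frac{d_2v_S}{2}(M^{-2})_{sh}\Big]\bar uu
=-\frac{\delta_2a_1}{\sqrt2\,v_S\det M^2}\,m_q\bar uu , \tag{8}
$$

in agreement with refs. [5, 6]. An amplitude $c_q\,m_q\bar uu$ gives the spin-independent cross section $f_N^2m_N^4c_q^2/[4\pi(m_\chi+m_N)^2]$, with $f_N\simeq0.3$ [17]. Using $\det M^2\simeq m_h^4$ and eqs. (3) and (5), we obtain

$$
\sigma_{\rm SI}=\frac{f_N^2m_N^4\,a_1^2}{2\pi(m_\chi+m_N)^2v^2v_S^4m_h^6}\,
\sin^22\alpha\,\Big(\Delta m^2+\frac{\Gamma^2}{4}\Big). \tag{9}
$$

Loop corrections change the prefactor. They retain the overall factor $\delta_2$ in the amplitude, because the two sectors decouple at $\delta_2=0$.

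Equation (9) shows that equal pole masses do not give a complete cancellation. For $v_S=|a_1|^{1/3}=246$ GeV and $m_\chi=600$ GeV, a benchmark of ref. [5], the prefactor is $3.1\times10^{-48}\ {\rm cm^2/GeV^2}$. At maximal mixing, $\sigma_{\rm SI}$ is $1.3\times10^{-49}\,{\rm cm}^2$ for $\Delta m=0.2$ GeV and $1.3\times10^{-53}\,{\rm cm}^2$ for $\Delta m=0$. The latter value is far beyond direct detection, but the portal coupling is not zero. We show next that it remains visible at a collider.

## 4 Test for a degenerate-scalar scenario at a muon collider

The recoil mass technique cannot be pushed to the MeV scale. Consider $N$ events from a maximally mixed pair with $\Delta m\gg\Gamma$, measured with a Gaussian resolution $\sigma_{\rm rec}$. Even with arbitrarily fine bins, the expected $\chi^2$ with respect to a single state is

$$
N\big[\cosh(\Delta m^2/4\sigma_{\rm rec}^2)-1\big]\simeq \frac{N\Delta m^4}{32\sigma_{\rm rec}^4}.
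$$

Going from 0.2 GeV to 10 MeV would thus take $1.6\times10^5$ times more luminosity.

We consider instead $\mu^+\mu^-\to h_{1,2}\to X$. We measure the energy from $m_h$ in units of $\gamma$, $E=(\sqrt{p^2}-m_h)/\gamma$, and put $\Delta=\Delta m/\gamma$. Production and decay both involve only the field $h$, so the cross section before smearing is

$$
\hat\sigma_X(E)=\frac{4\pi}{m_h^2}B_{\mu\mu}B_X\,|G(E)|^2,\qquad
G(E)=\Big[E+i-\frac{(g/\gamma)^2}{E-\epsilon/\gamma}\Big]^{-1}, \tag{10}
$$

where $B_{\mu\mu}$ and $B_X$ are the SM branching ratios. Since $1/G-i$ is real, $|G|^2=-{\rm Im}\,G$. Writing the resolvent as an integral over time gives

$$
|G(E)|^2={\rm Re}\int_0^\infty d\tau\,A(\tau)\,e^{iE\tau},\qquad
A(\tau)=\langle h|e^{-i(\mathcal H-m_h)\tau/\gamma}|h\rangle . \tag{11}
$$

In the SM, $A=e^{-\tau}$. The area under the line is $\pi A(0)=\pi$ for any mixing. Integrated Higgs rates are therefore unchanged even when the resonances overlap.

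The collision energy has a Gaussian spread $\sigma_E=R\,m_h/\sqrt2$, where $R$ is the beam resolution [18]. Initial-state radiation (ISR) lowers it by an amount $\gamma\omega$, with a distribution proportional to $\omega^{\beta-1}$ [19, 20]. The exponent is

$$
\beta=\frac{2\alpha_{\rm em}}{\pi}\Big(\ln\frac{m_h^2}{m_\mu^2}-1\Big)=0.061 .
$$

Hard radiation changes the overall normalization, and affects the peak otherwise only at order $\beta\Gamma/m_h$.

Both convolutions become products in eq. (11). For ISR we use $\int_0^\infty d\omega\,\omega^{\beta-1}e^{-i\omega\tau}=\Gamma_{\rm E}(\beta)e^{-i\pi\beta/2}\tau^{-\beta}$, where $\Gamma_{\rm E}$ is Euler's gamma function. Up to a factor independent of the mixing, the observed cross section in every channel is

$$
F(E)={\rm Re}\Big[e^{-i\pi\beta/2}\int_0^\infty d\tau\,W(\tau)A(\tau)e^{iE\tau}\Big], \tag{12}
$$

with

$$
W(\tau)=\tau^{-\beta}e^{-\rho^2\tau^2/2},\qquad \rho=\sigma_E/\gamma . \tag{13}
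$$

We define the following integrals, which depend only on $\rho$ and $\beta$:

$$
F_n=\int_0^\infty d\tau\,W\tau^ne^{-\tau},\qquad
J_*=\int_0^\infty d\tau\,W\Big(1-\frac{\tau}{2}\Big)^2,\qquad
\kappa=1-\frac{J_*}{F_0}. \tag{14}
$$

Our main result is that, for $\rho\ge1.2$, the constant $\kappa$ is positive and

$$
\boxed{\,F(E)\le F_0\sqrt{1-\kappa\sin^22\alpha}\quad\text{for all }E\text{ and all }\Delta m .\,} \tag{15}
$$

As we will see, $F_0$ equals the SM peak to within 0.2%.

To prove eq. (15), we apply the Cauchy–Schwarz inequality to eq. (12):

$$
F(E)\le\int_0^\infty d\tau\,W|A|\le\sqrt{F_0J},\qquad
J=\int_0^\infty d\tau\,W\,e^{\tau}|A|^2 . \tag{16}
$$

This removes the dependence on $E$, and it remains to show that

$$
J\le k^2F_0+(1-k^2)J_*,\qquad J_*<F_0 . \tag{17}
$$

Both inequalities are linear in $W$. Moreover, the identity

$$
\tau^{-\beta}=\frac{2^{-\beta/2}}{\Gamma_{\rm E}(\beta/2)}\int_0^\infty dx\,x^{\beta/2-1}e^{-x\tau^2/2}
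$$

expresses $W$ as a positive superposition of Gaussians with $\rho^2$ replaced by $\rho^2+x$. It is therefore enough to prove eq. (17) for $W=e^{-\rho^2\tau^2/2}$ and every $\rho\ge1.2$. We do so in three steps.

First, we compute $|A|^2$. By eq. (5), the traceless part of $\mathcal H/\gamma$ has the $hh$ entry $-(k\Delta+i)/2$, and its square is $\mu^2$ times the unit matrix, with $\mu=(\Delta+ik)/2$. The trace contributes a factor of modulus $e^{-\tau/2}$ to $A$. Hence, with $c=(k\Delta+i)/(\Delta+ik)$,

$$
\begin{aligned}
e^\tau|A|^2&=|\cos\mu\tau+ic\sin\mu\tau|^2\\
&=\frac{1+|c|^2}{2}\cosh k\tau-{\rm Re}\,c\,\sinh k\tau+\frac{1-|c|^2}{2}\cos\Delta\tau-{\rm Im}\,c\,\sin\Delta\tau .
\end{aligned}
$$

The coefficients are

$$
|c|^2-1=\frac{(1-k^2)(1-\Delta^2)}{k^2+\Delta^2},\qquad
{\rm Re}\,c=\frac{k(1+\Delta^2)}{k^2+\Delta^2},\qquad
{\rm Im}\,c=\frac{\Delta(1-k^2)}{k^2+\Delta^2}.
$$

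Inserting them gives

$$
\begin{aligned}
e^\tau|A|^2={}&\cosh k\tau-\frac{\sinh k\tau}{k}\\
&+\frac{1-k^2}{k^2+\Delta^2}\Big[\frac{1-\Delta^2}{2}(\cosh k\tau-\cos\Delta\tau)
+\Delta^2\Big(\frac{\sinh k\tau}{k}-\frac{\sin\Delta\tau}{\Delta}\Big)\Big].
\end{aligned} \tag{18}
$$

The cases $k=0$ and $\Delta=0$ follow by continuity.

Second, we show that at fixed $k$ the integral $J$ is largest for $\Delta=0$. With $I=\sqrt{\pi/2}/\rho$, define for real $z$

$$
\begin{aligned}
C(z)&=\int_0^\infty d\tau\,e^{-\rho^2\tau^2/2}\cosh(\sqrt z\tau)=I\,e^{z/2\rho^2},\\
D(z)&=\int_0^\infty d\tau\,e^{-\rho^2\tau^2/2}\,\frac{\sinh(\sqrt z\tau)}{\sqrt z}
=\frac{1}{\rho^2}\int_0^1dy\,e^{z(1-y^2)/2\rho^2},
\end{aligned} \tag{19}
$$

and let $U=2D-C$. We need three inequalities:

$$
\text{(a) } I\ge\frac{4}{3\rho^2},\qquad \text{(b) } I\le2,\qquad \text{(c) } U(0)\le C'(0).
$$

Since $U(0)=2/\rho^2-I$ and $C'(0)=I/2\rho^2$, condition (c) reads $\sqrt{\pi/2}\,(2\rho+1/\rho)\ge4$. All three hold at $\rho=1.2$, and by monotonicity they hold for larger $\rho$.

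Integrating eq. (18) gives $J=C(k^2)-D(k^2)+(1-k^2)\,T/2$, where

$$
T=\frac{C(k^2)-C(-\Delta^2)+\Delta^2[U(k^2)-U(-\Delta^2)]}{k^2+\Delta^2}. \tag{20}
$$

At $\Delta=0$ this equals $T_0=[C(k^2)-C(0)]/k^2$, and $T_0\ge C'(0)$ because $C$ is convex. The difference is

$$
T-T_0=\frac{\Delta^2\,(Y-T_0)}{k^2+\Delta^2},\qquad
Y=\frac{C(0)-C(-\Delta^2)}{\Delta^2}+U(k^2)-U(-\Delta^2). \tag{21}
$$

For $z\ge0$, eq. (19) and (a) give

$$
U'(z)\le\frac{e^{z/2\rho^2}}{2\rho^2}\Big(\frac{4}{3\rho^2}-I\Big)\le0 ,
$$

so $U(k^2)\le U(0)$. Now put $u=\Delta^2/2\rho^2$ and use $(1-e^{-u})/u=\int_0^1dy\,2y\,e^{-u(1-y^2)}$. Then

$$
\begin{aligned}
Y&\le U(0)+Ie^{-u}-\frac{1}{\rho^2}\int_0^1dy\,(2-Iy)\,e^{-u(1-y^2)}\\
&\le U(0)+e^{-u}\,[\,C'(0)-U(0)\,]\\
&\le C'(0).
\end{aligned} \tag{22}
$$

The second line uses (b) and $e^{-u(1-y^2)}\ge e^{-u}$, and the third uses (c). Thus $Y\le T_0$, and so $T\le T_0$.

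Third, we bound $J$ at $\Delta=0$. There eq. (18) has the expansion

$$
e^\tau|A|^2=\Big(1-\frac\tau2\Big)^2+\sum_{n\ge1}\frac{k^{2n}\tau^{2n}}{2\,(2n)!}
\Big[1-\frac{2\tau}{2n+1}+\frac{\tau^2}{(2n+1)(2n+2)}\Big], \tag{23}
$$

so that $J=J_*+\sum_{n\ge1}j_nk^{2n}$. Let $M_n=\int_0^\infty d\tau\,W\tau^n$. For the Gaussian weight,

$$
M_{2n+1}\le\sqrt{M_{2n}M_{2n+2}}=M_{2n}\frac{\sqrt{2n+1}}{\rho}.
$$

Dropping the positive last term in the bracket of eq. (23), we find

$$
j_n\ge\frac{M_{2n}}{2\,(2n)!}\Big(1-\frac{2}{\rho\sqrt{2n+1}}\Big)>0, \tag{24}
$$

because $\rho>2/\sqrt3$. At $k=1$ we have $e^\tau|A|^2=e^{-\tau}$, and hence $\sum_{n\ge1}j_n=F_0-J_*$, which is positive. Since $k^{2n}\le k^2$, eq. (17) follows. This completes the proof of eq. (15).

We now turn to numerical values. The standard benchmark $R=0.003\%$ [18, 20] corresponds to $\sigma_E=2.7$ MeV and $\rho=1.3$. With ISR restored, the moments are

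$$
M_n=\frac12\Big(\frac{2}{\rho^2}\Big)^{(n+1-\beta)/2}\Gamma_{\rm E}\Big(\frac{n+1-\beta}{2}\Big).
$$

Thus $M_0=1.02077$, $M_1=0.59961$ and $M_{n+2}=(n+1-\beta)M_n/\rho^2$. From $F_n=\sum_j(-1)^jM_{n+j}/j!$ and $J_*=M_0-M_1+M_2/4$ we get

$$
F_0=0.62094,\quad F_1=0.26082,\quad F_2=0.19068,\quad J_*=0.56295,\quad \kappa>0.0933 . \tag{25}
$$

The bound is close to the best possible. For $\alpha=\pi/4$ it reads $F\le0.953F_0$. At the double pole $A=(1-\tau/2)e^{-\tau/2}$, and the same moments give $F(0)=0.941F_0$. Widely separated states give a larger effect, with a maximum of about $0.63F_0$.

For the SM, inserting $A=e^{-\tau}$ and $\cos x\ge1-x^2/2$ in eq. (12) gives

$$
F_0\ge F_{\rm SM}(E)\ge F_0-\frac{(\pi\beta)^2}{8}\Big(F_0-\frac{F_1^2}{F_2}\Big)-\frac{F_2}{2}(E-E_*)^2,\qquad
E_*=\frac{\pi\beta F_1}{2F_2}. \tag{26}
$$

The first correction is less than $0.00196F_0$. The second is less than $0.00147F_0$ if the collider is tuned to within 0.2 MeV of $E_*$. Under the SM hypothesis, a preliminary scan of 1 fb$^{-1}$ determines the mass to 0.14 MeV [20], so we adopt this tolerance. No tuning is needed under the hypothesis of a pair, because eq. (15) holds at every energy. The ratio $r$ of the signal from the pair to the SM signal then satisfies

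$$
r\le1.0035\sqrt{1-0.0933\sin^22\alpha}\qquad\text{for every }\Delta m . \tag{27}
$$

At maximal mixing, at least 4.4% of the SM signal is missing.

To estimate the significance, we use the SM cross sections of ref. [20] for $R=0.003\%$, which include ISR. The signal and background are 12 pb and 20 pb for $b\bar b$, and 4.6 pb and 0.051 pb for $WW^*$. Let $n^{\rm sig}_X$ and $n^{\rm bkg}_X$ be the corresponding event numbers at integrated luminosity $L$. We give each event in channel $X$ the weight $n^{\rm sig}_X/(n^{\rm sig}_X+n^{\rm bkg}_X)$. In the SM, the variance of the weighted count is

$$
N_{\rm eff}=\sum_X\frac{(n^{\rm sig}_X)^2}{n^{\rm sig}_X+n^{\rm bkg}_X}=9.05\ {\rm pb}\times L . \tag{28}
$$

The pair lowers the mean of this count by $(1-r)N_{\rm eff}$. With a relative uncertainty $\eta$ on the predicted signal, the expected significance is

$$
Z=\frac{1-r}{\sqrt{1/N_{\rm eff}+\eta^2}} . \tag{29}
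$$

For $\eta=0$, as in ref. [5], and $\alpha=\pi/4$, eqs. (27)–(29) give $Z\ge5.9$ with $L=2$ fb$^{-1}$ for every $\Delta m$. Table 1 lists the mixing which suffices for $5\sigma$ at any $\Delta m$. Its last column converts this to the tree-level splitting by means of eq. (7). Other values of $\alpha_0$ are covered by eq. (6).

| $L$ [fb$^{-1}$] | $\eta$ | $\sin^22\alpha\ge$ | $\Delta m_0\ge$ (for $\alpha_0=\pi/4$) |
|:-:|:-:|:-:|:-:|
| 2 | 0 | 0.86 | 1.9 MeV |
| 5 | 0 | 0.57 | 1.6 MeV |
| 20 | 0 | 0.33 | 1.2 MeV |
| 20 | 0.5% | 0.66 | 1.7 MeV |

*Table 1: Sufficient conditions for an expected $5\sigma$ distinction from the SM Higgs boson, valid for every pole-mass difference. The luminosity is collected on the peak, after the preliminary scan.*

These projections rest on the following assumptions.

- **Normalization.** The test compares an absolute rate with the SM. With 20 fb$^{-1}$, every maximally mixed pair is found at $5\sigma$ provided $\eta\le0.85\%$. This must cover the luminosity, the efficiencies and the SM prediction. It must also cover the beam spread, for which $\partial\ln F_0/\partial\ln\sigma_E=-\rho^2F_2/F_0=-0.52$. The energy can be calibrated by muon spin precession [21].
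- **Backgrounds.** We take the backgrounds as known and apply no further efficiency. A common efficiency rescales $L$. The $WW^*$ channel, where the background is 1% of the signal, supplies half of $N_{\rm eff}$ by itself.
- **Machine.** The value of $R$ and luminosities of 5–20 fb$^{-1}$ are benchmarks from the literature [20, 22]. Their feasibility and the beam-induced background remain to be established [23].
- **Null hypothesis.** As in ref. [5], the pair is tested against the SM. Attributing a deficit to mixing, rather than to a modified coupling, would require a subsequent scan of the line shape.

## 5 Summary

We have studied the degenerate-scalar scenario of the CxSM in terms of its pole masses and widths. The DM–nucleon cross section is proportional to $\sin^22\alpha\,(\Delta m^2+\Gamma^2/4)$, so a mixed pair with equal masses still has a nonzero portal coupling.

In addition, we proved that the mixing lowers the peak cross section at a muon collider by an amount which is bounded from below uniformly in $\Delta m$, including beam spread and ISR. With statistical errors only, a maximally mixed pair can be distinguished from the SM Higgs boson at $5\sigma$ with 2 fb$^{-1}$ on the peak, even if its two masses are equal. With 20 fb$^{-1}$ the same holds for all $\sin^22\alpha\ge0.33$. At $\alpha_0=\pi/4$ this reaches a tree-level splitting of 1.2 MeV, about 170 times below the ILC reach of ref. [5]. It also removes the limit on the mass difference, of the order of the width, estimated for a muon collider in ref. [12].

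Finally, the test does not cover small $\alpha$. This region includes the limit $\Delta m_0\to0$, in which the portal coupling vanishes and the singlet decouples from all collider processes.
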